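\documentclass[10pt]{amsart}

\usepackage{amsthm, amssymb, booktabs}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Quasi-simplicity of finite Klein actions on Enriques surfaces}
\author{Claude}
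\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J28, 14J50, 14P25}

\begin{abstract}
We prove that a finite group of holomorphic and anti-holomorphic maps of an Enriques surface is determined by its topological type, up to deformation and conjugation of the complex structure.
For $K3$ surfaces we find all orders of the action on the holomorphic $2$-form for which the action on the second cohomology lattice determines the deformation class.
For each of the $15$ other orders we give a counterexample.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group with a homomorphism $\kappa\colon G\to\{\pm1\}$, and put $G^0=\ker\kappa$.
A \emph{Klein action} of $(G,\kappa)$ on a compact complex surface $X$ is a faithful action of $G$ such that
\begin{enumerate}
\item the elements of $G^0$ act holomorphically,
\item the other elements act anti-holomorphically.
\end{enumerate}
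Finite automorphism groups and real structures are the basic examples.
The same maps define a Klein action on the surface $\overline X$ with the conjugate complex structure.

Deformation equivalent actions are equivariantly diffeomorphic.
The \emph{quasi-simplicity problem}, studied for Klein actions by Degtyarev, Itenberg and Kharlamov~\cite{DIK2}, asks whether the converse holds up to replacing $X$ by $\overline X$.
In this paper we solve it for Enriques surfaces.

An action on an Enriques surface lifts to the covering $K3$ surface, so we work with $K3$ surfaces.
For a Klein action on a $K3$ surface $X$ we use two invariants.
The \emph{homological type} is the isomorphism class of $H^2(X,\Z)$ as a lattice with an action of $G$.
The \emph{index} $n$ is the order of the image of the character
\[\chi\colon G^0\to \mathrm{GL}(H^{2,0}(X))=\C^*.\]
Whenever we compare two actions, the pair $(G,\kappa)$ is the same for both.
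Our main results are the following two theorems, where $\varphi$ is Euler's function.

\begin{theorem}\label{MainEnriques}
For Klein actions of $(G,\kappa)$ on Enriques surfaces $Y_0$ and $Y_1$, the following are equivalent.
\begin{enumerate}
\item $Y_0$ is equivariantly deformation equivalent to $Y_1$ or to $\overline{Y_1}$.
\item $Y_0$ and $Y_1$ are equivariantly diffeomorphic.
\item $Y_0$ and $Y_1$ are equivariantly homeomorphic.
\item The groups of all lifts of $G$ to the two $K3$ covers can be identified over $G$ so that the lifted actions have the same homological type.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{MainK3}
Let $n$ be a positive integer.
\begin{enumerate}
\item Suppose that $n$ is a power of $2$ or that $\varphi(n)>10$.
If two Klein actions of index $n$ on $K3$ surfaces $X_0$ and $X_1$ have the same homological type, then $X_0$ is equivariantly deformation equivalent to $X_1$ or to $\overline{X_1}$.
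In particular, this holds for all actions of finite $2$-groups.
\item For every other $n$, there are two Klein actions of index $n$ on $K3$ surfaces which have the same homological type and are not equivariantly homeomorphic.
They act on the surfaces $X_s$ of Table~$\ref{table1}$, for small $s>0$ and small $s<0$ respectively.
\end{enumerate}
\end{theorem}

\begin{table}[htbp]
\caption{The exceptional indices}\label{table1}
\begin{tabular}{cllcc}
\toprule
No. & $n$ & Affine equation of $X_s$ & $m$ & $(b_+,b_-)$\\ \midrule
{[1]} & $3,\ 6$ & $y^2=x^3-3x+2+t^3+t^9+s$ & $3$ & $(1,2)$\\
{[2]} & $5,\ 10$ & $y^2=x^3-3x+2+t^5+t^{10}+s$ & $5$ & $(1,2)$\\
{[3]} & $7,\ 14$ & $y^2=x^3-3x+2+t^7+s$ & $7$ & $(1,2)$\\
{[4]} & $9,\ 18$ & $y^2=x^3-3x+2+t^9+s$ & $9$ & $(1,2)$\\
{[5]} & $11,\ 22$ & $y^2=x^3-3x+2+t^{11}+s$ & $11$ & $(1,2)$\\ \midrule
{[6]} & $12$ & $y^2=x^3-(t^4-1)^2-s$ & $3$ & $(0,2)$\\
{[7]} & $15,\ 30$ & $y^2=x^3-(t^5-1)^2-s$ & $3$ & $(0,1)$\\
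{[8]} & $24$ & $y^2=x^3-t((t^4-1)^2+s)$ & $3$ & $(1,3)$\\ \midrule
{[9]} & $20$ & $y^2=x^5-t((t^2-1)^2+s)$ & $5$ & $(1,3)$\\ \bottomrule
\end{tabular}
\end{table}

In Table~\ref{table1}, the affine surface with $s=0$ has singularities of type $A_{m-1}$.
The number $b_\pm$ counts the real circles of a curve fixed by an element of order $m$, for $\pm s>0$.

Quasi-simplicity of real $K3$ surfaces goes back to Nikulin~\cite{Nik1}, and that of real Enriques surfaces is due to Degtyarev and Kharlamov (see~\cite{DIK1}).
Real $K3$ surfaces with a non-symplectic involution were treated by Nikulin and Saito~\cite{Nik2,NS}.
For surfaces of general type quasi-simplicity fails~\cite{KK}.
The closest work is~\cite{DIK2}, where the conclusion of Theorem~\ref{MainK3}~(1) is proved when $G=G^0$ or $n\leq2$.
This leaves the actions with anti-holomorphic elements and $n\geq3$, which do occur on $K3$ covers of Enriques surfaces (Subsection~\ref{Horikawa}).
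For such actions, an example in~\cite{DIK2} shows that the homological type need not determine the topological type.
Theorem~\ref{MainK3} tells exactly for which indices this happens.
Whether \emph{diffeomorphic} actions on $K3$ surfaces with the indices of Table~\ref{table1} are deformation equivalent up to conjugation is not decided here.

The general plan, to cross the walls of a period space by elements of Weyl groups, is that of \cite{Nik1} and \cite{DIK2}.
The new point is the construction of such an element when $G$ acts on the period plane as a dihedral $2$-group (Lemma~\ref{reversal}).

Section~2 fixes the notation and recalls the Torelli theorem.
In Section~3 we deduce Theorem~\ref{MainEnriques} from Theorem~\ref{MainK3}~(1).
Section~4 contains the lemmas on root systems, and in Section~5 we prove Theorem~\ref{MainK3}~(1).
The examples of Section~6 complete the proof of Theorem~\ref{MainK3}.

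\section{Preliminaries}

An \emph{equivariant deformation} is a proper $C^\infty$ submersion over an interval, with a smoothly varying complex structure on the fibers and a smooth action of $G$ which is a Klein action of $(G,\kappa)$ on each fiber.
Together with equivariant isomorphisms, such families generate \emph{equivariant deformation equivalence}.
A $G$-invariant connection trivializes the family, so equivalent actions are equivariantly diffeomorphic.

Let $L$ be the even unimodular lattice of signature $(3,19)$.
A \emph{root} is a vector of square $-2$ in $L$.
Let $E=\R^3$ be the Euclidean space with the orthonormal basis $e_1,e_2,e_3$, and put $V=\R e_2\oplus\R e_3$.
A \emph{frame} is an isometric embedding $f\colon E\to L_\R$.
It is \emph{regular} if no root is orthogonal to $f(E)$.

Let $X$ be a $K3$ surface with a marking $H^2(X,\Z)\cong L$.
Take a K\"ahler class $\omega$ and a holomorphic $2$-form $\Omega$ with $\omega^2=(\re\Omega)^2=(\im\Omega)^2=1$.
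These data define the frame
\begin{equation}\label{frame}
f(e_1)=\omega,\qquad f(e_2)=\re\Omega,\qquad f(e_3)=\im\Omega.
\end{equation}
We use the Torelli theorems in the following form.

\begin{theorem}[{\cite[Chapter~VIII]{BHPV}}]\label{Torelli}
\begin{enumerate}
\item The frames \eqref{frame} are exactly the regular frames.
\item A Hodge isometry between the second cohomology lattices of two $K3$ surfaces which sends some K\"ahler class to a K\"ahler class is induced by a unique isomorphism.
\item The Kuranishi family of $X$ is universal, and the period map identifies its base with an open set of the space of oriented positive $2$-planes in $L_\R$.
On a fiber close to $X$, every real $(1,1)$-class close to $\omega$ is a K\"ahler class.
\end{enumerate}
\end{theorem}

Suppose that $X$ carries a Klein action.
All elements of $G$ preserve the orientation of $X$, so $G$ acts on $L$ by the isometries $(g^{-1})^*$.
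This action is faithful, by Theorem~\ref{Torelli}~(2) and because an anti-holomorphic map sends the K\"ahler cone to its negative.
By averaging we may assume $g\omega=\kappa(g)\omega$ for all $g$.
Then the frame \eqref{frame} satisfies
\begin{equation}\label{equivariant}
g\circ f=f\circ\tau(g)\qquad(g\in G)
\end{equation}
for a representation $\tau\colon G\to\SO(E)$.
Here $\tau(g)e_1=\kappa(g)e_1$, and $\tau(g)|_V$ has determinant $\kappa(g)$.
The group $\tau(G^0)$ is cyclic of order $n$, and $V_\C\cong\chi\oplus\overline\chi$ as a representation of $G^0$.

Now fix the action of $G$ on $L$ and the representation $\tau$.

\begin{proposition}\label{periods}
A regular frame $f$ satisfying \eqref{equivariant} determines a marked $K3$ surface $X_f$ with a Klein action of $(G,\kappa)$ inducing the given action on $L$.
Moreover:
\begin{enumerate}
\item if $w\in\rmO(L)$ commutes with $G$, then $X_{wf}$ and $X_f$ are equivariantly isomorphic;
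\item the equivariant deformation class of $X_f$ is a locally constant function of $f$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X=X_f$ be the marked surface with the frame $f$.
By \eqref{equivariant}, an element $g\in G^0$ is a Hodge isometry fixing $\omega$.
An element $g\notin G^0$ is a Hodge isometry from $H^2(X,\Z)$ to $H^2(\overline X,\Z)$ sending $\omega$ to $-\omega$, which is a K\"ahler class of $\overline X$.
So Theorem~\ref{Torelli}~(2) gives a unique Klein action.
Since $X_{wf}$ is the same surface with another marking, we have (1).

By universality, the action of $G$ extends to the Kuranishi family of $X$.
Let $S$ be its base.
An element $g$ acts on $S$ by sending an oriented plane $P$ to $gP$, with the orientation reversed if $\kappa(g)=-1$.
After shrinking $S$, the fixed set $S^G$ is a connected manifold, and the fibers over it are equivariantly deformation equivalent.
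If a frame $f'$ satisfying \eqref{equivariant} is close to $f$, then $f'(V)$ is a point of $S^G$, and $f'(e_1)$ is a K\"ahler class of the fiber over it.
Hence this fiber is $X_{f'}$, and (2) follows.
\end{proof}

Finally we recall some facts on a finite root system $R$ whose components are of type $A$, $D$ or $E$ (see~\cite{Bou}).
The Weyl group $W(R)$ is normal in $\Aut(R)$ and acts simply transitively on the chambers.
In particular, a vector orthogonal to no root has trivial stabilizer in $W(R)$, and each system of positive roots is sent to its negative by an element of $W(R)$.
If $R$ is irreducible, then $\Aut(R)/W(R)$ is the symmetry group of the Dynkin diagram, so it is trivial, of order $2$, or isomorphic to $\mathfrak S_3$.

\section{Klein actions on Enriques surfaces}

Let $Y$ be an Enriques surface with a Klein action of $(G,\kappa)$.
Let $X\to Y$ be its universal cover and $\varepsilon$ the deck transformation.
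Then $X$ is a $K3$ surface and $\varepsilon^*\Omega=-\Omega$.
The lifts of the elements of $G$ form a central extension
\[1\to\langle\varepsilon\rangle\to\widetilde G\to G\to1,\]
which has a Klein action on $X$.
The next lemma is known (cf.~\cite{MO}); we include the short proof.

\begin{lemma}\label{index}
The index of the action of $\widetilde G$ on $X$ is a power of $2$.
\end{lemma}

\begin{proof}
Let $g\in\widetilde G^0$ have odd order $k$.
Then $(g\varepsilon)^k=\varepsilon$, so $g\varepsilon$ has no fixed point.
The holomorphic Lefschetz formula gives $\chi(g\varepsilon)=-1$, that is, $\chi(g)=1$.
Every element of $\widetilde G^0$ is a product of an element of odd order and an element whose order is a power of $2$.
Hence the image of $\chi$ is a $2$-group.
\end{proof}

\begin{proposition}\label{reduction}
Theorem~$\ref{MainK3}$~$(1)$ implies Theorem~$\ref{MainEnriques}$.
\end{proposition}

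\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are clear.

Assume (3), and lift the homeomorphism to a homeomorphism $h\colon X_0\to X_1$ of the $K3$ covers.
Conjugation by $h$ identifies the two groups of lifts over $G$.
Since a $K3$ surface has non-zero signature, $h$ preserves the orientation.
So $h^*$ is an equivariant isometry, and (4) holds.

Assume (4), and write $\widetilde G$ for the common group.
By Lemma~\ref{index} the indices are powers of $2$, and by Lemma~\ref{component} below they are equal.
Hence $X_0$ is $\widetilde G$-equivariantly deformation equivalent to $X_1$ or to $\overline{X_1}$.
The deformations are equivariantly trivial as $C^\infty$ families, so $\varepsilon$ acts freely on every fiber.
Taking the quotients by $\varepsilon$, we get (1).
\end{proof}

\section{Root systems with a group action}

In this section $R$ is a non-empty finite root system with components of type $A$, $D$ or $E$, spanning a definite real quadratic space $\fa$.
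A finite group $G$ acts on $\fa$ by automorphisms of $R$, and on $E$ by a representation $\tau$.

\begin{definition}
A map $\zeta\in\Hom_G(E,\fa)$ is a \emph{normal vector} if it spans $\Hom_G(E,\fa)$ and no element of $R$ is orthogonal to $\zeta(E)$.
\end{definition}

Let $\zeta$ be a normal vector.
Let $R_i$ be the irreducible components of $R$, $\fa_i$ their spans, and $G_i\subset G$ their stabilizers.
We write $\zeta=\sum\zeta_i$ with $\zeta_i\in\Hom_{G_i}(E,\fa_i)$, and put $U_i=\zeta_i(E)$.
No element of $R_i$ is orthogonal to $U_i$.
In particular $U_i\neq0$.

\begin{lemma}\label{multiplicity}
The space $\Hom_{G_i}(U_i,\fa_i)$ is spanned by the inclusion.
In particular, $U_i$ is an irreducible representation of $G_i$ with $\End_{G_i}(U_i)=\R$.
\end{lemma}

\begin{proof}
The linear map
\[\Hom_{G_i}(E,\fa_i)\to\Hom_G(E,\fa),\qquad \xi\mapsto\sum_{g\in G/G_i}g\circ\xi\circ\tau(g)^{-1}\]
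is injective, because the $\fa_i$-component of the sum is $\xi$.
Hence $\Hom_{G_i}(E,\fa_i)=\R\zeta_i$.
If $h\in\Hom_{G_i}(U_i,\fa_i)$, then $h\circ\zeta_i$ is a multiple of $\zeta_i$.
Since $\zeta_i$ maps $E$ onto $U_i$, the map $h$ is a multiple of the inclusion.
\end{proof}

\begin{lemma}\label{reversal}
Suppose that each $i$ satisfies one of the following conditions:
\begin{enumerate}
\item $\dim U_i=1$;
\item $\dim U_i=2$, and some element of $G_i$ acts on $U_i$ as a rotation of order $4$.
\end{enumerate}
Then there is an element $w\in W(R)$ which commutes with $G$ and satisfies $w\circ\zeta=-\zeta$.
\end{lemma}

\begin{proof}
We first find $w_i\in W(R_i)$ acting on $U_i$ as $-1$.

In case (1), write $U_i=\R u$, and let $\eta\colon G_i\to\{\pm1\}$ be the character of this line.
For $g\in G_i$, the automorphism $\eta(g)g$ of $R_i$ fixes $u$.
So it preserves the system of positive roots $\{\delta\in R_i\mid(\delta,u)>0\}$ and fixes their sum $\varrho\neq0$.
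Thus $g\varrho=\eta(g)\varrho$ for all $g\in G_i$, and Lemma~\ref{multiplicity} gives $U_i=\R\varrho$.
We take for $w_i$ the element sending the positive roots to the negative ones.

In case (2), let $g\in G_i$ act on $U_i$ as a rotation of order $4$.
Replacing $g$ by an odd power, we may assume that the order of $g$ is a power of $2$.
The group $\Aut(R_i)/W(R_i)$ has no element of order $4$.
Hence $w_i:=g^2|_{\fa_i}$ lies in $W(R_i)$, and it acts on $U_i$ as $-1$.

Put $w=\prod w_i$, so that $w\zeta=-\zeta$.
For $g\in G$, the element $gwg^{-1}$ lies in $W(R)$, and
\[gwg^{-1}\zeta=gw\zeta\tau(g)^{-1}=-g\zeta\tau(g)^{-1}=-\zeta.\]
Therefore $w^{-1}gwg^{-1}\in W(R)$ fixes $\zeta(E)$ pointwise.
A general vector of $\zeta(E)$ is orthogonal to no root of $R$, so $w^{-1}gwg^{-1}=1$.
\end{proof}

\begin{remark}
Case (2) is an elementary instance of Springer's theory of regular eigenvectors~\cite{Spr}.
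Some condition on $U_i$ is necessary.
Indeed, let $R=A_2$, $G=W(R)$ and $E=\det\oplus\,\fa$.
The projection $E\to\fa$ is a normal vector, but $-1\notin W(R)$.
\end{remark}

\section{Deformation classes}

Let $X_0$ and $X_1$ be $K3$ surfaces with Klein actions of $(G,\kappa)$ of the same homological type.
We choose markings which induce the same action of $G$ on $L$.
Let $f_0,f_1$ be frames as in \eqref{frame} and \eqref{equivariant}, with representations $\tau_0,\tau_1$.
From now on $G$ acts on $E$ by $\tau=\tau_0$.
Put
\begin{align*}
\cH&=\Hom_G(E,L_\R),\\
\cP&=\{f\in\cH\mid f(v)^2>0\text{ for all }v\in E\setminus\{0\}\},\\
\cH_\delta&=\{f\in\cH\mid \delta\perp f(E)\}\qquad(\delta\text{ a root}).
\end{align*}
The set $\cP$ is open in the vector space $\cH$.
Each $\cH_\delta$ is a proper linear subspace, since it does not contain $f_0$.

The subspaces $\cH_\delta$ form a locally finite family in $\cP$.
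Indeed, changing the sign of the form on $f(E)^\perp$ gives a positive definite form on $L_\R$ which depends continuously on $f\in\cP$, and a root orthogonal to $f(E)$ has square $2$ for it.

For $f\in\cP$, the Gram matrix $B_f=((f(e_j),f(e_k)))$ is positive definite and commutes with $\tau(G)$.
So $fB_f^{-1/2}$ is a frame satisfying \eqref{equivariant}, with the same image as $f$.
It is joined to $f$ in $\cP$ by the path $fB_f^{-t/2}$, $0\leq t\leq1$.
If $f$ lies in no $\cH_\delta$, we write $X_f$ for the surface attached to this frame.
Both assertions of Proposition~\ref{periods} remain true with this notation.

\begin{lemma}\label{component}
The actions on $X_0$ and $X_1$ have the same index.
The connected component of $\cP$ containing $f_0$ contains a regular frame $f'$ such that $X_{f'}$ is equivariantly isomorphic to $X_1$ or to $\overline{X_1}$.
\end{lemma}

\begin{proof}
Put $\Pi_j=f_j(E)$.
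Since $\Pi_0^\perp$ is negative definite, $\Pi_1$ is the graph of a $G$-equivariant linear map $a\colon\Pi_0\to\Pi_0^\perp$.
For $0\leq t\leq1$ and $0\neq v\in\Pi_0$ we have
\[(v+ta(v))^2=v^2+t^2a(v)^2\geq v^2+a(v)^2>0.\]
Hence $(1+ta)f_0$ is a path in $\cP$, and $f_0$ is joined in $\cP$ to a frame with image $\Pi_1$.
We write this frame as $f_1u$ with $u\in\rmO(E)$.
Then $u\tau_0(g)=\tau_1(g)u$ for all $g$, so the indices agree.
Changing the sign of the marking of $X_1$ changes the signs of $f_1$ and $u$.
So we may assume $\det u=1$.

Both $e_1$ and $ue_1$ lie in the subspace $E^\kappa\subset E$ on which $\tau_1$ acts by $\kappa$.
If $\dim E^\kappa=1$, then $ue_1=\pm e_1$.
Otherwise the connected group $\SO(E^\kappa)$, which commutes with $\tau_1(G)$, is transitive on the unit sphere of $E^\kappa$.
Multiplying $u$ on the left by a path in this group, we arrange $ue_1=e_1$.

Put $f'=f_1u$.
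If $ue_1=e_1$, then $u|_V$ is a rotation, so $f'$ is the frame of $X_1$ with $\Omega$ multiplied by a constant.
If $ue_1=-e_1$, then $u|_V$ is a reflection, so $f'$ is the frame of $\overline{X_1}$ given by $-\omega$ and a multiple of $\overline\Omega$.
\end{proof}

We call $f\in\cP$ a \emph{general wall point} if it lies in some $\cH_\delta$, and all $\cH_\delta$ containing $f$ are one and the same hyperplane.

\begin{lemma}\label{wall}
Suppose that the index $n$ is a power of $2$ or that $\varphi(n)>10$.
Let $f$ be a general wall point.
Then the points near $f$ on the two sides of the hyperplane give the same equivariant deformation class.
\end{lemma}

\begin{proof}
Let $R$ be the set of roots orthogonal to $f(E)$.
It is a $G$-invariant finite root system, and its span $\fa$ is negative definite.
We have
\[\cH=\Hom_G(E,\fa)\oplus\Hom_G(E,\fa^\perp),\qquad
\Hom_G(E,\fa^\perp)=\bigcap_{\delta\in R}\cH_\delta.\]
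By assumption, the second summand is a hyperplane and equals $\cH_\delta$ for every $\delta\in R$.
So the first summand is spanned by one map $\zeta$, which lies in no $\cH_\delta$ with $\delta\in R$.
This means that $\zeta$ is a normal vector.
Let us check the hypothesis of Lemma~\ref{reversal}.

Suppose that $n$ is a power of $2$.
Then $\tau(G)$ is a $2$-group, and so is the image of $G_i$ in $\rmO(U_i)$.
By Lemma~\ref{multiplicity}, $U_i$ is an irreducible quotient of $\R e_1\oplus V$, whence $\dim U_i\leq2$.
If $\dim U_i=2$, then $\End_{G_i}(U_i)=\R$ shows that this image is not abelian.
A non-abelian finite $2$-subgroup of $\rmO(2)$ is dihedral of order at least $8$, so it contains a rotation of order $4$.

Suppose that $\varphi(n)>10$, so that $\varphi(n)\geq12$.
The representation $L_\C$ of $G^0$ is defined over $\mathbb Q$.
Hence the $\varphi(n)$ Galois conjugates of $\chi$ occur in it with the same multiplicity.
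Since $\dim L_\C=22$, this multiplicity is $1$.
Both $\chi$ and $\overline\chi$ occur in $f(V)_\C$, so neither occurs in $\fa_\C$.
Therefore $\zeta(V)=0$, and $\dim U_i=1$ for all $i$.

In both cases we obtain $w\in W(R)$ as in Lemma~\ref{reversal}.
As a product of reflections in roots, $w$ is an isometry of $L$ which is the identity on $\fa^\perp$.
So it commutes with $G$ on $L$, and
\[w\circ(f+t\zeta)=f-t\zeta.\]
A small ball around $f$ meets no other $\cH_\delta$.
By Proposition~\ref{periods}~(2), the deformation class is constant on each of its two open halves.
By Proposition~\ref{periods}~(1), the two classes agree.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{MainK3}$~$(1)$]
Take $f'$ as in Lemma~\ref{component}.
The subspaces $\cH_\delta$ of codimension at least $2$, together with the intersections of two distinct hyperplanes $\cH_\delta$, form a locally finite family of codimension at least $2$ in the open set $\cP$.
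Hence a general polygonal path from $f_0$ to $f'$ in $\cP$ meets $\bigcup\cH_\delta$ only at finitely many general wall points.
By Proposition~\ref{periods}~(2) and Lemma~\ref{wall}, the deformation class does not change along the path.
\end{proof}

By Proposition~\ref{reduction}, Theorem~\ref{MainEnriques} is proved as well.

\section{Examples}

In this section we prove Theorem~\ref{MainK3}~(2), and then give actions on Enriques surfaces of index $4$ and $8$.
The integers $n$ with $\varphi(n)\leq10$ which are not powers of $2$ are
\[3,\ 5,\ 6,\ 7,\ 9,\ 10,\ 11,\ 12,\ 14,\ 15,\ 18,\ 20,\ 22,\ 24,\ 30,\]
that is, those of Table~\ref{table1}.
We put $\lambda_k=\exp(2\pi i/k)$.

\subsection{Degenerations with monodromy of odd order}

As in the example of~\cite{DIK2}, we compare the two real smoothings of a singular $K3$ surface.

\begin{proposition}\label{odd}
Let $\pi\colon\cX\to\Delta$ be a proper holomorphic map from a smooth threefold to a disc.
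Assume that its critical points lie over $0$ and are of type $A_{m-1}$ with $m$ odd, and that the fibers $X_s$ with $s\neq0$ are $K3$ surfaces.
Let $G=G^0\rtimes\langle c\rangle$ act on $\cX$, where $G^0$ acts holomorphically and faithfully on each fiber, and $c$ is an anti-holomorphic involution covering $s\mapsto\overline s$.
Let $r>0$ be a point of $\Delta$.
\begin{enumerate}
\item The Klein actions on $X_r$ and $X_{-r}$ have the same homological type.
\item Let $\theta\in G^0$, and let $\mathcal C$ be a connected component of $\cX^\theta$ containing all critical points of $\pi$.
Assume that $c\theta c=\theta^{-1}$ and $c(\mathcal C)=\mathcal C$.
If the fixed sets of $c$ in $\mathcal C\cap X_r$ and in $\mathcal C\cap X_{-r}$ have different numbers of components, then the two actions are not equivariantly homeomorphic.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\psi,\psi'\colon H^2(X_r,\Z)\to H^2(X_{-r},\Z)$ be the parallel transports along the upper and the lower half circle.
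They are $G^0$-equivariant isometries.
Write $c_\pm$ for the action of $c$ on $H^2(X_{\pm r},\Z)$.
Since $c$ exchanges the half circles, $c_-\psi=\psi'c_+$.
So the monodromy $T=\psi^{-1}\psi'$ satisfies
\[\psi^{-1}c_-\psi=Tc_+.\]
The left hand side is an involution, whence $c_+Tc_+=T^{-1}$.

By Picard--Lefschetz theory~\cite{AGV}, $T$ is a product of Coxeter elements of the mutually orthogonal root systems $A_{m-1}$ attached to the critical points.
Hence $T^m=1$.
Put $S=T^{(m+1)/2}$.
Then $S$ commutes with $G^0$, $S^2=T$ and $c_+S=S^{-1}c_+$.
It follows that
\[(\psi S)^{-1}c_-(\psi S)=S^{-1}TS^{-1}c_+=c_+.\]
Thus $\psi S$ is a $G$-equivariant isometry.

(2) The set $Z=\cX^{\langle\theta,c\rangle}\setminus\mathcal C$ is a closed submanifold of $\cX$ which contains no critical point of $\pi$.
At a point of $Z$ the differential of $\pi$ is surjective and equivariant, so it is surjective on the invariant parts.
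Hence $Z\to\Delta\cap\R$ is a proper submersion, and its fibers over $r$ and $-r$ are diffeomorphic.
Therefore the fixed sets of $\langle\theta,c\rangle$ in $X_r$ and in $X_{-r}$ have different numbers of components.
\end{proof}

We now construct $\cX$ from the equations of Table~\ref{table1}, for $s$ in a small disc $\Delta$.

In No.~[1]--[8] the equation is $y^2=x^3+Ax+B_s(t)$, where $A$ is constant and $d=\deg B_s$ lies between $7$ and $11$.
We take the Weierstrass model over $\mathbb P^1$.
Near $t=\infty$ it is given by
\[y'^2=x'^3+Au^8x'+u^{12}B_s(1/u),\qquad (x',y',u)=(x/t^4,\,y/t^6,\,1/t).\]
The last term has order $12-d$ at $u=0$ for every $s$.
So for $d=7,8,9,10$ there is one singular point over $t=\infty$, of type $E_8,E_6,D_4,A_2$ respectively, and for $d=11$ there is none.

In No.~[9] we take the double cover of $\mathbb P^2$ branched along the quintic $x^5=t((t^2-1)^2+s)$ and the line at infinity.
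They meet transversally, so there are five points of type $A_1$ at infinity.

In all cases the singularities at infinity are rational double points whose types do not depend on $s$.
So the family is locally trivial near them, and we resolve them minimally and simultaneously.
Let $\cX$ be the result.
We check below that the affine part of $X_s$ is smooth for $s\neq0$ and has only points of type $A_{m-1}$ for $s=0$.
At those points the derivative of the equation in $s$ is $\pm1$, so $\cX$ is smooth.
For $s\neq0$ the fiber $X_s$ is a $K3$ surface with the $2$-form
\[\Omega=dx\wedge dt/y.\]

Let $c$ be the complex conjugation of $(x,y,t,s)$, and put $\iota(x,y,t)=(x,-y,t)$.
Then $\iota^*\Omega=-\Omega$.
In each example $G^0$ multiplies the coordinates by roots of unity.
So it extends to $\cX$, and $c$ inverts its elements.
We write $C_s=\mathcal C\cap X_s$, and $b_\pm$ for the number of real circles of $C_{\pm r}$.

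\medskip
\noindent
\textbf{Example No.~[1]--[5].}\quad
The equation is $y^2=x^3-3x+2+p(t)+s$, where $p$ is a polynomial in $t^m$.
At a singular point we have $y=0$, $p'(t)=0$, and
\[(x,p(t))=(1,-s)\quad\text{or}\quad(-1,-4-s).\]
The only multiple zero of $p$ is $t=0$, of order $m$.
The non-zero critical values of $p$ are $\pm2i/(3\sqrt3)$ in No.~[1] and $-1/4$ in No.~[2], and there are none in the other cases.
So for small $s$ the only singular point is $(1,0,0)$ on $X_0$, and it is of type $A_{m-1}$.

Let $\theta(x,y,t)=(x,y,\lambda_mt)$, so that $\theta^*\Omega=\lambda_m\Omega$.
The groups $G^0=\langle\theta\rangle$ and $G^0=\langle\theta,\iota\rangle$ give the indices $m$ and $2m$.
We take $\mathcal C=\{t=0\}$.
Then $C_s$ is the elliptic curve $y^2=(x-1)^2(x+2)+s$.
The cubic has one real zero for $s>0$ and three for $s<0$.
Hence $(b_+,b_-)=(1,2)$.

\medskip
\noindent
\textbf{Example No.~[6]--[9].}\quad
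The equation is
\[y^2=x^m-q_s(t),\qquad q_s(t)=t^e((t^k-1)^2+s),\]
where $(m,k,e)=(3,4,0)$, $(3,5,0)$, $(3,4,1)$ and $(5,2,1)$ respectively.
For small $s\neq0$ the zeros of $q_s$ are simple.
The multiple zeros of $q_0$ are the $k$-th roots of unity, and they are double.
They give $k$ points of type $A_{m-1}$.

Let $\theta(x,y,t)=(\lambda_mx,y,t)$, so that $\theta^*\Omega=\lambda_m\Omega$.
We take $G^0=\langle\theta,\sigma\rangle$ with the following $\sigma$.
\[\begin{array}{c|cccc}
\text{No.} & [6] & [7] & [8] & [9]\\ \hline
\sigma(x,y,t) & (x,y,it) & (x,y,\lambda_5t) & (-ix,\lambda_8y,it) & (-x,iy,-t)\\
\sigma^*\Omega/\Omega & i & \lambda_5 & \lambda_8^{-1} & -i\\
n & 12 & 15 & 24 & 20
\end{array}\]
In No.~[7] the group $\langle\theta,\sigma,\iota\rangle$ gives the index $30$.
(For complex families with automorphisms of these orders, in particular the one underlying No.~[9], see~\cite{ACV}.)

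We take for $\mathcal C$ the closure of $\{x=0\}$.
For $s\neq0$, $C_s$ is the smooth hyperelliptic curve $y^2=-q_s(t)$.
For $s>0$ it has no real point in No.~[6] and [7], and it has exactly two real branch points, $0$ and $\infty$, in No.~[8] and [9].
For $s<0$ it has $4$, $2$, $6$ and $6$ real branch points respectively.
A real hyperelliptic curve with $2j>0$ real branch points has $j$ real circles.
This gives the values $(b_+,b_-)$ of Table~\ref{table1}.

\medskip
In every example $b_+\neq b_-$.
By Proposition~\ref{odd}, the proof of Theorem~\ref{MainK3} is complete.

\subsection{Enriques surfaces}\label{Horikawa}

We use Horikawa's model \cite[V.~23]{BHPV}.
For a real number $a\neq\pm2$, let $X$ be the double cover of $\mathbb P^1\times\mathbb P^1$ given by
\[z^2=u^4(v^4-1)+(v^4+av^2+1).\]
The polynomial $(v^4-1)(v^4+av^2+1)$ has simple zeros, so the branch curve is smooth of bidegree $(4,4)$, and $X$ is a $K3$ surface.
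The branch curve misses the four points with $u,v\in\{0,\infty\}$.
Hence $\varepsilon(u,v,z)=(-u,-v,-z)$ has no fixed point, and $Y=X/\varepsilon$ is an Enriques surface.

Let $c$ be the complex conjugation of the coordinates, and put
\[\sigma(u,v,z)=(\lambda_8u,\,1/v,\,z/v^2).\]
Both maps preserve $X$ and commute with $\varepsilon$, and $c\sigma c=\sigma^{-1}$.
For $\Omega=du\wedge dv/z$ we have $\sigma^*\Omega=-\lambda_8\Omega$.
So $\langle\sigma,c\rangle$ and $\langle\sigma^2,c\rangle$ define Klein actions on $Y$ whose lifts have index $8$ and $4$.
They contain anti-holomorphic elements, so they belong to the cases of Theorem~\ref{MainEnriques} not covered by~\cite{DIK2}.

This example also shows that the conjugate surface cannot be omitted from Theorem~\ref{MainEnriques}.
Indeed, $\sigma^*$ acts on the bicanonical form of $Y$ by $i$ and on that of $\overline Y$ by $-i$, and this eigenvalue is constant in equivariant deformations.

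\end{document}
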